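# Exact Heisenberg Limit of Optical Quantum Sensing in Agnostic Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reaching the Heisenberg limit (HL) normally requires a probe matched to a known Hamiltonian. Deep learning has supplied such probes for unknown Hamiltonians, in simulations with up to eight photons and with an oracle for the quantum Fisher information. Here we solve the problem analytically for $N$ photons that rotate by a common angle $\theta\in(0,\pi)$ about $N$ arbitrary unknown axes. With $T\ge2$ passes per photon, a passive interferometer with no training attains $\Delta\theta=1/(Nf_T)$ for every choice of axes. The factor $f_T$ is an explicit value of the Jacobi zeta function and approaches $T-1/\sin\theta$ exponentially fast. We prove that no adaptive or entangled protocol has a better leading constant as $N\to\infty$. With one pass and no training, the optimum is exactly the standard quantum limit. With one pass and path-by-path training, $\Theta(N)$ training rounds are necessary and sufficient for the HL.

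## I. Introduction

Entanglement can reduce the error of a sensor with $N$ probes from the standard quantum limit (SQL), $1/\sqrt N$, to the HL, $1/N$ [1]. The optimal probe and measurement both depend on the Hamiltonian that encodes the signal. This is an obstacle when the environment is uncharacterized, as when each photon crosses a birefringent medium of unknown orientation.

Zhou et al. [2] addressed this with deep learning-based quantum sensing (DQS). They train a graph neural network on optical setups labeled by their quantum Fisher information (QFI), and infer the response by trigonometric interpolation [3]. With 30,000 labels, DQS finds an optimal eight-photon probe. It has no guarantee for general $N$, and it leaves the QFI oracle and the measurement design open. Analytical work has treated other cases. An entangled ancilla makes one qubit optimal for every axis [4], but $N$ such pairs give only SQL scaling in $N$. Anticoherent and scrambled probes give Heisenberg scaling, with about one third of the maximal QFI, when all qubits share one unknown axis [5,6]. Encoded signal processing tolerates small site-dependent perturbations of a field along a known direction [7].

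In this work, we let every photon have its own arbitrary unknown axis and determine the optimal precision, including its constant. Our scheme specifies the probe, controls and measurement for every $N$, and its response function is known in advance. Compared with independent ancilla-assisted probes, it reduces the error by a factor of order $\sqrt N$. A matching converse shows that, for long sequences, ignorance of the axes costs $1/\sin\theta$ passes per photon. For the single-pass setting of DQS, we replace the oracle by polarization measurements and find the necessary number of training rounds up to a constant factor.

## II. Training-free Quantum Sensing scheme

We consider $N$ paths and the Hamiltonian

$$H=\sum_{j=1}^N h_j,\qquad h_j=\mathbf n_j\cdot\boldsymbol\sigma ,$$

where the unit vectors $\mathbf n_j$ are unknown. This class contains the Hamiltonians $\sum_jZ_j$ and $\sum_jX_j$ used in the sensing simulations of Ref. [2]. A *pass* through path $j$ applies $U_j=e^{-i\theta h_j/2}$ to the polarization of one photon.

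A protocol may use each path at most $T$ times. It may employ ancillas, joint operations and intermediate measurements, and may choose the order of the passes adaptively. The axes stay fixed during a run. If they were known, the optimal error would be $1/(NT)$ [1].

As in Ref. [2], we measure local sensitivity. A protocol may be tuned to an operating point $\theta_0\in(0,\pi)$, which Appendix F shows how to find. We call its estimator $\tilde\theta$ *agnostic* if, for every choice of axes,

$$\mathbb E\,\tilde\theta=\theta_0,\qquad \partial_\theta\mathbb E\,\tilde\theta=1\qquad\text{at }\theta=\theta_0 .$$

Let $\Delta_{N,T}$ be the infimum, over protocols with agnostic estimators, of the worst-case standard deviation at $\theta_0$. Throughout, $c=\cos\theta_0$ and $s=\sin\theta_0$.

The scheme has four stages: preparation, signal processing, mirroring and readout.

In the preparation stage, each photon is given two arms, labeled $\pm$, with two rails in each arm. All four modes cross the same medium. The photons are prepared in

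$$\frac{e^{i\chi}|+\rangle^{\otimes N}+|-\rangle^{\otimes N}}{\sqrt2}\otimes|\Phi\rangle^{\otimes N}.$$

The first factor is a Greenberger–Horne–Zeilinger (GHZ) state of the arms. The state $|\Phi\rangle$ is a Bell state of one photon's polarization and rail.

In the signal-processing stage, pass $t$ is followed by the gate

$$G(\phi_t)=I+(e^{-i\phi_t}-1)|\Phi\rangle\langle\Phi| .$$

Since $\operatorname{Tr}h_j=0$ and $h_j^2=I$, the vectors $|\Phi\rangle$ and $h_j|\Phi\rangle$ are orthonormal and span an invariant subspace. In this basis a pass is $e^{-i\theta X/2}$, and $G(\phi)$ is $e^{-i\phi Z/2}$ up to a phase. Neither matrix depends on $\mathbf n_j$. Each photon therefore carries an effective qubit that starts at the north pole and undergoes a quantum signal processing sequence [8].

Let $x_t$ be the $x$ component of its Bloch vector just before pass $t$, at $\theta=\theta_0$. Define

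$$f_T=\max_{\phi_1,\dots,\phi_{T-1}}\ \sum_{t=1}^T x_t. \tag{1}$$

We use maximizing phases, and choose $\phi_T$ so that the final Bloch vector has $x=0$.

In the mirroring stage, arm $+$ uses the phases $\phi_t$ and arm $-$ uses $-\phi_t$. The two trajectories are mirror images under $x\mapsto-x$. They end at the same point, but their phases respond oppositely to a change in $\theta$.

In the readout stage, a balanced beam splitter joins the two arms of each photon. We record the parity $O=\pm1$ of the output ports.

## III. Analytical Results

**Optimal agnostic sensitivity.** The scheme has the best possible leading constant.

**Theorem 1.** *Let $\theta_0\in(0,\pi)$ and $T\ge2$. There is a constant $C=C(T,\theta_0)$ such that, for all $N$,*

$$\frac1{Nf_T+C\sqrt N}\ \le\ \Delta_{N,T}\ \le\ \frac1{Nf_T}. \tag{2}$$

*The scheme of Sec. II has error exactly $1/(Nf_T)$ for every choice of axes. For one pass, $\Delta_{N,1}=1/\sqrt N$. Both lower bounds hold even under the promise that each $h_j$ is $\pm\sigma^z$.*

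To leading order, an entirely unknown axis thus costs no more than an unknown sign. Appendix A proves achievability and Appendix C proves the converse.

**The optimal constant.** Let $\operatorname{sn},\operatorname{cn},\operatorname{dn}$ be the Jacobi elliptic functions of modulus $k$. Let $K=K(k)$ be their quarter period and $\operatorname{zn}$ the Jacobi zeta function [9].

**Theorem 2.** *Let $T\ge2$. If $\theta_0=\pi/2$, then $f_T=T-1$. Otherwise there is $k\in(0,1)$ with $\operatorname{dn}(K/T)=|c|$, and*

$$f_T=\frac{T\,\operatorname{zn}(K/T)}{\sin\theta_0}. \tag{3}$$

*In all cases $f_T\ge f_2=\sin\theta_0$, and*

$$0\le f_T-\Big(T-\frac1{\sin\theta_0}\Big)\le\frac2s\Big(\frac{|c|}{1+s}\Big)^T. \tag{4}$$

A second pass therefore changes the optimal error from $1/\sqrt N$ to at most $1/(N\sin\theta_0)$. As $T$ grows, the ratio of our error to the known-axis HL tends to one, uniformly in $N$ and in the axes. Appendix B gives the proof and the phases.

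**Single-pass sensing with training.** Suppose now that only one sensing pass is allowed, but that the axes are static and can be studied beforehand. In a *training round*, each path receives one photon at a known calibration angle of our choice. The photon may be entangled with an ancilla belonging to that path, and the pair is measured before the next round. Settings may depend on all earlier outcomes.

After $D$ rounds, an arbitrary entangled probe passes once and is measured arbitrarily. Define $\Delta^{(D)}_N$ as above, with expectations that include the randomness of training.

**Theorem 3.** *For all $N$, $D$ and $\theta_0\in(0,\pi)$,*

$$\big(\Delta_N^{(D)}\big)^2\ge\frac{1}{N\,[\,1+2D/\sin^2(\theta_0/2)\,]}. \tag{5}$$

*If $0<\epsilon<1$ and $D\ge48N/\epsilon$, then $\Delta_N^{(D)}\le1/[(1-\epsilon)N]$. This is attained with single-photon polarization measurements for training and a rotated GHZ probe for sensing.*

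Heisenberg scaling in this setting therefore takes $D=\Theta(N)$ rounds. The proof is in Appendix E.

The theorem also shows that a large QFI is not enough by itself. For $N\ge3$, the probe of Appendix E has expected QFI at least $(1-16/D)^2N^2$ once $D\ge16$. A constant number of rounds thus gives nearly maximal QFI, while Eq. (5) still confines every agnostic estimator to SQL scaling.

## IV. Discussion and Outlook

For unknown single-photon generators, the HL can be reached without a search over setups. Coherence across two passes gives Heisenberg scaling with no training, whereas a single pass needs a linear number of path-by-path training rounds. The proof of Theorem 1 uses only $h_j^2=I$ and $\operatorname{Tr}h_j=0$, so it also covers such generators in any finite dimension.

Several limitations remain. First, the optics is lossless, and, as in Ref. [2], we do not count the postselection cost of preparing the GHZ state. Second, we do not treat interactions between different paths. Third, the factor $f_T$ becomes small near $\theta_0=0$ or $\pi$ at fixed $T$, although Theorem 1 shows that this is unavoidable at large $N$. Finally, Eq. (5) assumes that training photons in different paths are unentangled. Whether entangled training can reduce $D$ is open.

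## Appendix A: Optical implementation and response function

Down-conversion sources and polarizing beam splitters (PBSs) give a postselected polarization GHZ state [2]. A PBS converts each polarization into an arm label. In each arm, a wave plate and a further PBS prepare

$$|\Phi\rangle=(|\mathrm H,0\rangle+|\mathrm V,1\rangle)/\sqrt2 .$$

To apply $G(\phi)$, merge the rails on a PBS, so that $|\Phi\rangle$ becomes diagonal polarization in one rail. A half-wave plate turns it into horizontal polarization. Shift the phase of this mode by $-\phi$, then undo the first two steps. All operations after the GHZ source are passive and deterministic.

Let $\psi_\pm(\theta)$ be the final effective-qubit states in the two arms, and put $g=\langle\psi_-|\psi_+\rangle$. This function does not depend on the axes. The response is

$$R(\theta)=\mathbb E\,O=\operatorname{Re}\big[e^{i\chi}g(\theta)^N\big]. \tag{A1}$$

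The reflection $x\mapsto-x$ fixes the north pole, commutes with rotations about $x$, and reverses rotations about $z$. Arm $-$ therefore has components $-x_t$. Both arms end at the same Bloch vector at $\theta_0$, so $|g(\theta_0)|=1$.

Differentiating one pass at a time gives

$$\langle\psi_\pm|\psi_\pm'\rangle=\mp\frac i2\sum_tx_t=\mp\frac i2f_T .$$

Hence, at $\theta_0$,

$$g'/g=\langle\psi_+|\psi_+'\rangle+\langle\psi_-'|\psi_-\rangle=-if_T .$$

Choose $\chi$ so that $e^{i\chi}g(\theta_0)^N=i$. Then $R(\theta_0)=0$ and $R'(\theta_0)=Nf_T$. The estimator $\tilde\theta=\theta_0+O/(Nf_T)$ is agnostic and has standard deviation $1/(Nf_T)$. This proves the upper bound in Eq. (2).

For $T=1$, send $|\Phi\rangle$ through each path and test whether it is unchanged [4]. The test succeeds with probability $p=\cos^2(\theta/2)$ for every axis. The resulting variance is $p(1-p)/(Np'^2)=1/N$.

## Appendix B: Optimal phases

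We prove Theorem 2 and construct multipliers that will be used in the converse.

### 1. Trajectories and multipliers

Write the Bloch vector before pass $t$ as $v_t=(x_t,y_t,z_{t-1})$. The gates rotate it freely about $z$. The realizable trajectories are therefore exactly the sequences of unit vectors satisfying

$$z_0=1,\qquad z_t=c\,z_{t-1}+s\,y_t. \tag{B1}$$

In particular $x_1=0$, $z_1=c$ and $x_2\le s$. Equality is possible, so $f_2=s$. Any trajectory can be extended with $x_{T+1}\ge0$, so $f_T$ is nondecreasing in $T$.

For real numbers $\mu_1,\dots,\mu_T$, define

$$d_1=-c\mu_1,\qquad w_t=(1,\,-s\mu_t,\ \mu_{t-1}-c\mu_t),\qquad d_t=|w_t|\quad(t\ge2).$$

By Eq. (B1), $w_t\cdot v_t=x_t-\mu_tz_t+\mu_{t-1}z_{t-1}$. Summing over $t\ge2$ gives

$$\sum_{t=1}^Tx_t=d_1+\sum_{t=2}^Tw_t\cdot v_t+\mu_Tz_T\ \le\ \sum_{t=1}^Td_t+\mu_Tz_T. \tag{B2}$$

Equality holds if every $v_t$ with $t\ge2$ is a positive multiple of $w_t$.

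**Lemma 1.** *There are multipliers with $\mu_T=0$ and $\sum_{t=1}^Td_t=f_T$.*

If $c=0$, take all $\mu_t=0$, and $v_t=(1,0,0)$ for $t\ge2$. This proves the lemma and gives $f_T=T-1$. We next treat $c\ne0$.

### 2. The elliptic solution

The map $k\mapsto\operatorname{dn}(K/T)$ is continuous and equals $1$ at $k=0$. It tends to $0$ as $k\to1$, because $K\to\infty$, $\operatorname{dn}$ decreases on $[0,K]$, and $\operatorname{dn}u\to\operatorname{sech}u$. We can therefore choose $k$ so that $\gamma=K/T$ satisfies $\operatorname{dn}\gamma=|c|$. Then $k\operatorname{sn}\gamma=s$.

We use the addition formulas [9]

$$\operatorname{dn}(u+v)=\operatorname{dn}u\operatorname{dn}v-k^2\operatorname{sn}u\operatorname{sn}v\operatorname{cn}(u+v), \tag{B3}$$

$$\operatorname{zn}u+\operatorname{zn}v-\operatorname{zn}(u+v)=k^2\operatorname{sn}u\operatorname{sn}v\operatorname{sn}(u+v). \tag{B4}$$

Put $\tau=\operatorname{sgn}c$, $a=(t-1)\gamma$ and $b=t\gamma$, and set

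$$x_t=k\operatorname{sn}a\operatorname{sn}b,\qquad y_t=-\tau^tk\operatorname{sn}a\operatorname{cn}b,\qquad z_t=\tau^t\operatorname{dn}b,\qquad \mu_t=\frac{\tau^t\operatorname{cn}b}{s\operatorname{sn}b}.$$

Each $v_t$ is a unit vector, since $k^2\operatorname{sn}^2a+\operatorname{dn}^2a=1$. Equation (B3) with $(u,v)=(a,\gamma)$ gives Eq. (B1).

For $t\ge2$ we have $x_t>0$ and $y_t=-s\mu_tx_t$. Equation (B3) with $(a,\gamma)$ and with $(b,-\gamma)$ gives, respectively,

$$z_t-cz_{t-1}=-s^2x_t\mu_t,\qquad z_{t-1}-cz_t=s^2x_t\mu_{t-1}.$$

Adding $c$ times the first equation to the second yields $z_{t-1}=x_t(\mu_{t-1}-c\mu_t)$. Thus $v_t=x_tw_t$, and equality holds in Eq. (B2).

Also $\mu_T=0$, because $\operatorname{cn}K=0$. The bound $\sum_td_t$ in Eq. (B2) then applies to every trajectory, so this one is optimal. This proves Lemma 1.

By Eq. (B4), $s\,x_t=\operatorname{zn}a+\operatorname{zn}\gamma-\operatorname{zn}b$. The sum telescopes, and $\operatorname{zn}0=\operatorname{zn}K=0$. This proves Eq. (3).

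For $\theta_0<\pi/2$, the transverse Bloch vector after pass $t$ is $k\operatorname{sn}b\,(\operatorname{sn}a,-\operatorname{cn}a)$. Comparing it with $v_{t+1}$ gives the phases in terms of the Jacobi amplitude:

$$\phi_t=\operatorname{am}((t+1)\gamma)-\operatorname{am}((t-1)\gamma)\quad(t<T),\qquad \phi_T=-\operatorname{am}((T-1)\gamma).$$

For other operating points, they are read from the trajectory in the same way.

### 3. Long sequences

Repeat the construction with $k=1$, where $\operatorname{sn}=\tanh$ and $\operatorname{cn}=\operatorname{dn}=\operatorname{sech}$. Replace $\gamma$ by $\gamma_0>0$ with $\operatorname{sech}\gamma_0=|c|$. Equality still holds in Eq. (B2), although now $\mu_T\ne0$.

Put $u=T\gamma_0$. Since

$$x_t=\tanh a\tanh b=1-(\tanh b-\tanh a)/s,$$

this trajectory has total $T-\tanh(u)/s$. By Eq. (B2) and $|z_T|\le1$, any other trajectory exceeds that total by at most

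$$|\mu_T|(1-\operatorname{sech}u)=\frac{1-\operatorname{sech}u}{s\sinh u}.$$

Therefore

$$T-\frac{\tanh u}{s}\ \le\ f_T\ \le\ T-\frac{\tanh(u/2)}{s}.$$

Equation (4) follows from $1-\tanh(u/2)\le2e^{-u}$ and $e^{-\gamma_0}=|c|/(1+s)$. ∎

## Appendix C: Converse for arbitrary protocols

### 1. Purifying the unknown signs

Take $h_j=\pm\sigma^z$ with independent uniform signs. Represent sign $j$ by an inaccessible qubit in state $|0\rangle$, with Pauli operators $X,Y,Z$. A pass through path $j$ becomes

$$W(\theta)=e^{-i\theta\,\sigma^z\otimes X/2}.$$

Since $|0\rangle$ is the uniform superposition of the eigenstates of $X$, this reproduces the statistics averaged over the signs.

Dilate all operations of the protocol to isometries, keeping an unaltered record of the paths used so far. Add idle passes so that every path is used exactly $T$ times. The final vector $\Psi(\theta)$ has unit norm for real $\theta$ and extends to an entire function.

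The Fisher information of the averaged statistics is at most $4\|\Psi'(\theta_0)\|^2$, by the purification bound [10]. An agnostic estimator remains locally unbiased after averaging, and its averaged variance is at most its worst-case variance. The Cramér–Rao inequality gives

$$\text{worst-case error}\ \ge\ \frac1{2\|\Psi'(\theta_0)\|}. \tag{C1}$$

For $T=1$, the vector $\Psi'$ is a sum of $N$ terms of norm $1/2$, one for the derivative of each pass. Compare two terms just before the later of their two passes. In both, the sign qubit about to be used is still in $|0\rangle$, and the derivative applies $X$ to it in only one. The terms are therefore orthogonal. Hence $\|\Psi'\|^2=N/4$, which proves $\Delta_{N,1}\ge1/\sqrt N$.

### 2. Growth at complex angles

For $T\ge2$, we bound the growth of $\Psi$ off the real axis. The advantage of this quantity is that its bounds multiply over paths, however the passes are interleaved.

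**Lemma 2.** *There is $A>0$, depending only on $T$ and $\theta_0$, such that for all $\zeta\in\mathbb C$,*

$$\|\Psi(\theta_0+\zeta)\|\le\exp\Big(\tfrac12Nf_T|\operatorname{Im}\zeta|+AN|\zeta|^2\Big).$$

*Proof.* Write $\eta=\operatorname{Im}\zeta$ and $W=W(\theta_0+\zeta)$. With the multipliers of Lemma 1, define

$$M_t=I-|\eta|\mu_tZ,\qquad 1\le t\le T.$$

Then $M_T=I$, and $M_t\ge I/2$ for small $|\zeta|$. On the block $\sigma^z=\sigma\in\{\pm1\}$ we have $W^\dagger W=e^{\eta\sigma X}$, and

$$W^\dagger M_tW=I+\eta\sigma X-|\eta|\mu_t(cZ+\sigma sY)+O(|\zeta|^2). \tag{C2}$$

For $t\ge2$, the first-order part of $W^\dagger M_tW-M_{t-1}$ is

$$|\eta|\,\big[\pm X-\sigma s\mu_tY+(\mu_{t-1}-c\mu_t)Z\big].$$

Its norm is $|\eta|d_t$ on both blocks. For $t=1$, the expectation of Eq. (C2) in $|0\rangle$ is $1+|\eta|d_1+O(|\zeta|^2)$.

There are therefore constants $B,r_0>0$ with the following property. For $|\zeta|\le r_0$, the numbers $\kappa_t=1+|\eta|d_t+B|\zeta|^2$ are positive, and

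$$\langle0|W^\dagger M_1W|0\rangle\le\kappa_1I,\qquad W^\dagger M_tW\le\kappa_tM_{t-1}\quad(t\ge2). \tag{C3}$$

Set $P_0=(\prod_t\kappa_t)I$, and $P_t=(\prod_{t'>t}\kappa_{t'})M_t$ for $t\ge1$. In a branch of the record where path $j$ has been used $t_j$ times, consider the expectation of $\bigotimes_jP_{t_j}$ in the current unnormalized vector. Sum this quantity over branches.

The protocol's isometries leave the sum unchanged, because they do not act on the sign qubits. A pass cannot increase it. This follows from Eq. (C3), the positivity of the other tensor factors, and the fact that an unused sign qubit is in $|0\rangle$.

The sum starts at $(\prod_t\kappa_t)^N$ and ends at $\|\Psi\|^2$. Since $\sum_td_t=f_T$,

$$\|\Psi(\theta_0+\zeta)\|^2\le\exp\big(Nf_T|\eta|+NTB|\zeta|^2\big),\qquad|\zeta|\le r_0 .$$

For $|\zeta|>r_0$, use $\|W\|=e^{|\eta|/2}$ to obtain

$$\|\Psi\|\le e^{NT|\eta|/2}\le e^{NT|\zeta|^2/(2r_0)}.$$

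Taking $A=\frac T2\max(B,1/r_0)$ covers both cases. ∎

Apply Lemma 3 below with $b=Nf_T/2$ and $a=AN$. It gives

$$2\|\Psi'(\theta_0)\|\le Nf_T+8\sqrt{AN}.$$

Together with Eq. (C1), this completes the proof of Theorem 1. ∎

## Appendix D: A Bernstein inequality with a Gaussian correction

The next lemma adapts the classical interpolation proof of Bernstein's inequality. Related local inequalities are developed in Ref. [11].

**Lemma 3.** *Let $F$ be an entire Hilbert-space-valued function with $\|F(x)\|\le1$ for real $x$. Suppose $\|F(\zeta)\|\le e^{b|\operatorname{Im}\zeta|+a|\zeta|^2}$ on $\mathbb C$, where $a>0$ and $b\ge0$. Then $\|F'(0)\|\le b+4\sqrt a$.*

*Proof.* Put $r=a^{-1/2}$ and $\beta=b+3/r$. Integrate

$$\frac{F(\zeta)\,e^{-a\zeta^2}}{\zeta^2\cos\beta\zeta}$$

around the rectangle $|\operatorname{Im}\zeta|\le r$, $|\operatorname{Re}\zeta|\le m\pi/\beta$, where $m$ is a positive integer. The numerator has norm at most $e^{br+2}$ throughout the strip.

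On the vertical sides $|\cos\beta\zeta|\ge1$, so their contribution vanishes as $m\to\infty$. On the horizontal sides $|\cos\beta\zeta|\ge\sinh\beta r$. Their total contribution, divided by $2\pi$, has norm at most

$$\frac1\pi\,\frac{e^{br+2}}{\sinh(br+3)}\int_{\mathbb R}\frac{dx}{x^2+r^2}\le\frac1r .$$

The residue at zero is $F'(0)$. The other poles are $\zeta_l=(l+\frac12)\pi/\beta$ for $l\in\mathbb Z$. Their residues have total norm at most

$$\sum_l\frac1{\beta\zeta_l^2}=\beta .$$

Hence $\|F'(0)\|\le\beta+1/r=b+4\sqrt a$. ∎

## Appendix E: Training for a single pass

### 1. Sufficiency

In each round and path, draw a uniformly random orthonormal pair $(\mathbf v,\mathbf w)$. Prepare the Bloch vector $\mathbf v$, apply the calibration angle $\pi/2$, and measure $\mathbf w\cdot\boldsymbol\sigma$ with outcome $o=\pm1$.

The rotated Bloch vector is $\mathbf v'=(\mathbf n\cdot\mathbf v)\mathbf n+\mathbf n\times\mathbf v$. The vector $\mathbf m=3o\,\mathbf v\times\mathbf w$ has length $3$ and mean

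$$\mathbb E\,\mathbf m=\tfrac32\,\mathbb E(\mathbf v\times\mathbf v')=\mathbf n .$$

Its average $\bar{\mathbf m}$ over $D$ rounds satisfies $\mathbb E|\bar{\mathbf m}-\mathbf n|^2=8/D$. The estimate $\hat{\mathbf n}=\bar{\mathbf m}/|\bar{\mathbf m}|$ obeys $|\hat{\mathbf n}-\mathbf n|\le2|\bar{\mathbf m}-\mathbf n|$. Define

$$p=\mathbb E(\hat{\mathbf n}\cdot\mathbf n),\qquad q=\tfrac12\,\mathbb E[1-(\hat{\mathbf n}\cdot\mathbf n)^2].$$

By rotational covariance, these numbers do not depend on $\mathbf n$. They satisfy $0\le q\le1-p\le16/D$.

In each path, complete $\hat{\mathbf n}$ to a uniformly random right-handed frame $(\mathbf e,\mathbf e',\hat{\mathbf n})$. Let $|0\rangle,|1\rangle$ be the standard qubit basis of that frame. Prepare $(e^{i\chi}|0\rangle^{\otimes N}+|1\rangle^{\otimes N})/\sqrt2$, and measure $\bigotimes_j\mathbf e_j\cdot\boldsymbol\sigma$ after one pass.

In the Heisenberg picture, $\mathbf e$ becomes

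$$\cos\theta\,\mathbf e-\sin\theta\,\mathbf n\times\mathbf e+(1-\cos\theta)(\mathbf n\cdot\mathbf e)\mathbf n .$$

The diagonal matrix elements of the corresponding observable are linear in $\mathbf e$ and average to zero. Its $\langle1|\cdot|0\rangle$ element averages to

$$g(\theta)=\cos\theta+q(1-\cos\theta)-ip\sin\theta .$$

The paths are independent, so the response again has the axis-independent form (A1). Moreover,

$$|g-e^{-i\theta}|\le48/D,\qquad|g'+ie^{-i\theta}|\le32/D .$$

A suitable $\chi$ therefore gives

$$R'(\theta_0)=N|g|^{N-1}|g'|\ge N(1-48/D)^N\ge(1-\epsilon)N .$$

The parity has variance at most one, so $\theta_0+[O-R(\theta_0)]/R'(\theta_0)$ is agnostic and has the claimed error.

For $N\ge3$, the QFI of this probe for the true $H$ is $\operatorname{Var}H\ge(\sum_j\hat{\mathbf n}_j\cdot\mathbf n_j)^2$. Its expectation is at least $N^2p^2$, which justifies the remark after Theorem 3.

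### 2. Necessity

Draw the axes independently and uniformly. For a fixed training record, the likelihood factorizes over paths. The posterior is therefore a product $\rho=\prod_j\rho_j(\mathbf n_j)$ of smooth densities on the sphere.

For a vector $\mathbf e$ tangent at $\mathbf n$, differentiation gives $\nabla_{\mathbf e}U=-\frac i2U\mathcal A(\mathbf e)$, where

$$\mathcal A(\mathbf e)=2\sin\tfrac\theta2\,\big(\cos\tfrac\theta2\,\mathbf e-\sin\tfrac\theta2\,\mathbf n\times\mathbf e\big)\cdot\boldsymbol\sigma .$$

At any calibration angle, $\|\mathcal A(\mathbf e)\|\le2|\mathbf e|$. One round thus supplies Fisher information at most $4$ in each of two orthonormal tangent directions. The chain rule for Fisher information and the uniform prior give

$$\mathbb E|\nabla\log\rho_j|^2\le8D, \tag{E1}$$

where the expectation is over axes and records.

Now set $\theta=\theta_0$ and define

$$\mathbf V_j=-\frac{\mathbf n_j\times\nabla\log\rho_j}{4\sin^2(\theta_0/2)},\qquad Q_j=h_j+\mathcal A(\mathbf V_j).$$

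Put $\mathbf V_j=0$ where $\rho_j=0$, noting that $\nabla\rho_j$ also vanishes there. The sphere identities

$$\int\mathbf n\times\nabla\rho_j=0,\qquad\int\nabla\rho_j=2\int\rho_j\mathbf n$$

give $\int\rho_jQ_j=0$. Since $\mathcal A(\mathbf V_j)$ anticommutes with $h_j$,

$$Q_j^2=\Big(1+\frac{|\nabla\log\rho_j|^2}{4\sin^2(\theta_0/2)}\Big)I .$$

Let $Q=\sum_jQ_j$, and let $\psi$ be the purified probe, which may depend on the record. Cross terms in $Q^2$ vanish on averaging over the product posterior. By Eq. (E1),

$$\mathbb E\|Q\psi\|^2\le N\,[\,1+2D/\sin^2(\theta_0/2)\,]. \tag{E2}$$

Dilate the final measurement so that $\tilde\theta-\theta_0$ is an observable $L$, and write $\mathcal U=\bigotimes_jU_j$. Each field $\rho_j\mathbf V_j$ is divergence-free. Inside posterior averages we may therefore replace $\partial_\theta$ by $\partial_\theta+\sum_j\nabla_{\mathbf V_j}$, which sends $\mathcal U$ to $-\frac i2\mathcal UQ$.

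Local unbiasedness and the Cauchy–Schwarz inequality now give

$$1=\mathbb E\,\tfrac i2\langle\psi|[Q,\mathcal U^\dagger L\,\mathcal U]|\psi\rangle\le\sqrt{\mathbb E\|Q\psi\|^2}\ \sqrt{\mathbb E(\tilde\theta-\theta_0)^2}.$$

The worst-case variance is at least this average variance. Equation (E2) proves Eq. (5). ∎

## Appendix F: Finding the operating point

Suppose only that $\theta$ lies in a compact interval $J\subset(0,\pi)$, and fix $T\ge2$. Put

$$s_*=\min_{J}\sin\theta,\qquad \delta_m=\frac{s_*}{2mT^2}.$$

We locate $\theta$ by the doubling strategy of robust phase estimation [12].

With $m$ photons and operating point $\theta_0\in J$, the response (A1) is a trigonometric polynomial of degree at most $mT$, bounded by one. Bernstein's inequality gives $|R''|\le m^2T^2$. Since $f_T\ge s_*$, Taylor's theorem shows that

$$|\theta-\theta_0|\le\delta_m\quad\Longrightarrow\quad\Big|\frac{R(\theta)}{mf_T}-(\theta-\theta_0)\Big|\le\frac{\delta_m}4 .$$

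Estimating $R$ to the constant accuracy $s_*^2/(8T^2)$ then locates $\theta$ to within $\delta_m/2=\delta_{2m}$. Project the estimate onto $J$, use it as the new operating point, and double $m$. The one-pass test of Appendix A provides the initial accuracy $\delta_1$.

By Hoeffding's inequality and a union bound, $O(\ell\log(\ell/\epsilon))$ runs, with $\ell=\log_2(2N)$, reach accuracy $\delta_N$ with probability at least $1-\epsilon$. The implied constant depends only on $T$ and $J$. The axes may change between these runs, because the response does not depend on them.

## Appendix G: Related methods for agnostic sensing

We group earlier work by its relation to the proofs.

The first group concerns agnostic probes. Our Bell-state input comes from Song et al. [4], whose approach has been extended to large spins [13]. The common-axis probes of Refs. [5,6] use a single pass. Theorem 1 shows that no untrained single-pass probe can keep Heisenberg scaling when the axes differ. Two copies with reversed encoding have also been used in networks without a shared reference frame [14].

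The second group concerns control sequences. The invariant two-dimensional subspace and alternating phase gates are standard in quantum signal processing [8], which has been applied to metrology in Refs. [7,15]. To our knowledge, the mirrored construction and the solution (3) are new.

The third group concerns precision bounds. Local nuisance-parameter theory [16] optimizes near specified values of the unwanted parameters, whereas our estimator must work for all axes at once. Purification bounds [10] and their extensions to correlated processes [17] are the closest precedents for Appendices C and E. The product of weights in Lemma 2 is in the spirit of the multiplicative adversary method [18]. Evaluating it at complex angles is what yields the exact constant for arbitrarily interleaved passes.
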